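\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\b}{\mathfrak{b}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lla}{\langle\hspace{-.5ex}\langle}
\newcommand{\rra}{\rangle\hspace{-.5ex}\rangle}
\newcommand{\KMW}{K_0^{MW}}

\title[A short proof of the presentation of $GW(R)$]{A short proof of the
presentation of the Grothendieck-Witt group of a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rogers and Schlichting showed that the Grothendieck-Witt ring of symmetric
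bilinear forms over a commutative local ring is its zero-th Milnor-Witt
$K$-group unless the residue field is $\F_2$. We give a short self-contained
proof which works with a shortest vector in a Lagrangian. It uses no chain
equivalence theorem and no reduction to the case of fields.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By work of Witt \cite{Witt} and, in arbitrary characteristic, of
Milnor-Husemoller \cite[Lemma IV.1.1]{MH}, every relation among the rank one
forms $\langle a\rangle$ in the Witt group of a field follows from
$\langle a^2b\rangle=\langle b\rangle$, from
$\langle a\rangle+\langle -a\rangle=0$, and from the Witt relation
\begin{equation}
\label{eqn:Witt}
\langle a\rangle+\langle b\rangle=\langle a+b\rangle+\langle ab(a+b)\rangle,
\qquad a,\ b,\ a+b\ \text{units}.
\end{equation}
Rogers and Schlichting \cite{RS} extended this, together with its analogue for
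the Grothendieck-Witt group, to all commutative local rings whose residue field
has more than two elements. The purpose of this note is to give a simpler proof
of their theorem.
\vspace{1ex}

\noindent
{\bf Statement of results}.
Throughout, $(R,\m,F)$ is a commutative local ring. An {\em inner product
space} is a free $R$-module $V$ of finite rank with a non-degenerate symmetric
bilinear form $\b$. Isometry classes of such spaces form a semiring under
orthogonal sum and tensor product, and $GW(R)$ is its group completion. For
$a\in R^*$, the symbol $\langle a\rangle$ stands both for a basis element of
the group ring $\Z[R^*]$ and for the space $R$ with the form $axy$. Put
$\lla a\rra=1-\langle a\rangle$ and $h=\langle 1\rangle+\langle -1\rangle$. The
zero-th Milnor-Witt $K$-group $\KMW(R)$ is the quotient of the ring $\Z[R^*]$
by the relations
\begin{enumerate}
\item[(R1)] $\lla a^2\rra=0$ for $a\in R^*$,
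\item[(R2)] $\lla a\rra\cdot h=0$ for $a\in R^*$,
\item[(R3)] $\lla a\rra\cdot\lla 1-a\rra=0$ for $a,1-a\in R^*$.
\end{enumerate}

\begin{theorem}[{Rogers-Schlichting \cite[Theorem 1.3]{RS}}]
\label{thm:main}
If $F\neq\F_2$, then $\langle a\rangle\mapsto\langle a\rangle$ defines an
isomorphism of rings
$$\KMW(R)\stackrel{\cong}{\longrightarrow}GW(R).$$
\end{theorem}

Before \cite{RS}, the theorem was available for fields \cite{MH} and for
$\operatorname{char}F\neq 2$, $F\neq\F_3$ \cite[Theorem 2.2]{Gille}. Generators
and relations over local and semilocal rings had already been studied by
Knebusch \cite{Knebusch} and by Knebusch, Rosenberg and Ware, who showed that
isometries between diagonal forms of rank four account for all relations
\cite[Theorem 1.16]{KRW}. For $F=\F_2$ the theorem can fail
\cite[Proposition 4.1]{RS}, and a presentation in that case was found by
Nicolas \cite{Nicolas}.

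The proof in \cite{RS} has two stages. The first is a Chain Lemma, which
connects any two orthogonal bases by changing two vectors at a time. It is
lifted from the residue field, where one quotes Witt's theorem in
characteristic not $2$ and treats infinite and finite fields of characteristic
$2$ separately. The second stage derives the relation attached to an arbitrary
isometry of rank two from (R1)--(R3), with an additional argument for $F=\F_3$.

We need neither stage. An isometry
$\langle a_1,\dots,a_n\rangle\cong\langle b_1,\dots,b_n\rangle$ gives a
Lagrangian in $\langle a_1,\dots,a_n,-b_1,\dots,-b_n\rangle$. Using only
rescaling and the base change that underlies (\ref{eqn:Witt}), we arrange that
some vector of the Lagrangian has just two non-zero coordinates. Then a summand
$\langle c,-c\rangle$ splits off, and we use induction. The gain from passing
to a Lagrangian is twofold. An isotropic vector which is non-zero modulo $\m$
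always has two unit coordinates, and a Lagrangian of rank at least two always
contains such a vector with a vanishing coordinate. These are the hypotheses of
the Shortening Lemma \ref{lem:short}, which is proved in Section
\ref{sec:Short} by at most three base changes. Theorem \ref{thm:main} is
deduced in Section \ref{sec:Presentation}.

Writing $W(R)=GW(R)/(h)$ for the Witt ring, we also recover
\cite[Corollary 1.5]{RS}.

\begin{corollary}
\label{cor:W}
If $F\neq\F_2$, the abelian group $W(R)$ has a presentation with generators
$\langle a\rangle$, $a\in R^*$, and relations
$\langle a^2b\rangle=\langle b\rangle$,
$\langle a\rangle+\langle -a\rangle=0$ and {\rm(\ref{eqn:Witt})}.
\end{corollary}

Although we have no use for the Chain Lemma, it too follows quickly from Lemma
\ref{lem:short}; see Section \ref{sec:Chain}.

\begin{remark}
Several ingredients are borrowed. Minimising the number of non-zero coordinates
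of a vector is the classical method of proving Witt's chain equivalence theorem
\cite[Satz 7]{Witt}, \cite[Theorem I.5.2]{Lam}, and splitting
$\langle c,-c\rangle$ off an isotropic diagonal form is familiar from the case
of fields \cite{MH}. The idea of bringing in an unused basis vector occurs in
\cite[Theorem 2.10]{RS}, and that of making coordinates invertible by an
auxiliary base change occurs in \cite[Lemma 3.4]{RS}. Proposition
\ref{prop:gens} is well known; compare \cite[Proposition 3.1]{RS}. What we add
is the induction along a Lagrangian and the uniform Lemma \ref{lem:short}. The
proofs below do not rely on any of the results just cited.
\end{remark}

\section{The Shortening Lemma}
\label{sec:Short}

We write $\equiv$ for congruence modulo $\m$. In an inner product space $V$ we
put $\q(x)=\b(x,x)$ and call $x$ {\em anisotropic} if $\q(x)$ is a unit. In
that case $V=Rx\perp x^{\perp}$. The members of an orthogonal basis
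$u=(u_1,\dots,u_n)$ are anisotropic, so we can define the {\em class}
$$[u]=\langle\q(u_1)\rangle+\dots+\langle\q(u_n)\rangle\in\KMW(R).$$
By (R1), it does not change when the $u_i$ are multiplied by units.

Let $y,z$ be unit multiples of two different members of $u$, put $a=\q(y)$ and
$b=\q(z)$, and assume that $a+b$ is a unit. The {\em Witt move on} $(y,z)$
replaces these two members of $u$ with
$$e=y+z\qquad\text{and}\qquad f=by-az.$$

\begin{lemma}
\label{lem:move}
With this notation, the following hold.
\begin{enumerate}
\item
\label{lem:move:1}
The result of the move is an orthogonal basis with the same class as $u$, and
we have $\q(e)=a+b$ and $\q(f)=ab(a+b)$.
\item
\label{lem:move:2}
For $\eps\in\m$, both coordinates of $y+\eps z$ with respect to $e,f$ are
units.
\end{enumerate}
\end{lemma}

\begin{proof}
The base change has determinant $-(a+b)$, we have $\b(e,f)=ab-ab=0$, and the
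values of $\q$ are immediate. For $s=a+b$, relation (R3) gives
$\langle a/s\rangle+\langle b/s\rangle=1+\langle ab/s^2\rangle$. Multiplying by
$\langle s\rangle$ and using (R1), we see that (\ref{eqn:Witt}) holds in
$\KMW(R)$. So the class is unchanged. Part (\ref{lem:move:2}) is read off from
$(a+b)(y+\eps z)=(a+\eps b)e+(1-\eps)f$.
\end{proof}

The {\em components} of a vector $v=\sum x_iu_i$ are the vectors $v_i=x_iu_i$,
and its {\em length} is the number of non-zero components. Note that $v_i$ is
anisotropic if and only if $x_i$ is a unit. If $v_i$ and $v_j$ are two
anisotropic components and $\q(v_i)+\q(v_j)$ is a unit, we can {\em merge}
them: the Witt move on $(v_i,v_j)$ turns them into the components $v_i+v_j$ and
$0$, and leaves the other components alone. This lowers the length by one.

\begin{lemma}[Shortening Lemma]
\label{lem:short}
Assume $F\neq\F_2$. Let $v$ have length at least $3$ in an orthogonal basis
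$u$. Suppose that at least two components of $v$ are anisotropic, and that at
least one component, possibly zero, is not. Then the length of $v$ can be
lowered by at most three Witt moves.
\end{lemma}

\begin{proof}
Put $c_i=\q(v_i)$. We may assume that no merge is possible, that is,
\begin{equation}
\label{eqn:stuck}
c_i+c_j\equiv 0\quad\text{whenever $i\neq j$ and $v_i$, $v_j$ are anisotropic.}
\end{equation}
Say $v_1$ and $v_2$ are anisotropic. Choose a component $v_k$ which is not
anisotropic, taking $v_k\neq 0$ if we can, and put $d=\q(u_k)$.

There is a unit $t$ such that $c_1+t^2d$ or $c_2+t^2d$ is a unit. Indeed, if
$t=1$ fails, then $c_1\equiv c_2\equiv -d$, and $2\equiv 0$ by
(\ref{eqn:stuck}). Then $c_1+t^2d\equiv(t-1)^2d$, and any $t\not\equiv 0,1$
will do. Interchanging the indices $1$ and $2$ if necessary, we assume that
$c_1+t^2d$ is a unit.

Perform the Witt move on $(v_1,tu_k)$. By Lemma \ref{lem:move}
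(\ref{lem:move:2}), it replaces $v_1,v_k$ with two anisotropic components
$v',v''$, and $\q(v')+\q(v'')=c_1+c_k\equiv c_1$. For every anisotropic $v_j$
with $j\neq 1$ we have $c_j\equiv -c_1$, and therefore
$$\q(v')+c_j\equiv-\q(v'')\not\equiv 0,\qquad
\q(v'')+c_j\equiv-\q(v')\not\equiv 0.$$
Thus either of $v',v''$ can be merged with any such $v_j$.

If $v_k\neq 0$, the move did not change the length, and we merge $v'$ with
$v_2$. If $v_k=0$, the move raised the length by one. But then, by the choice
of $k$, all non-zero $v_i$ are anisotropic, so there is an anisotropic $v_j$
with $j\neq 1,2$. We merge $v'$ with $v_2$ and $v''$ with $v_j$.
\end{proof}

The choice of $t$ is the only point at which the hypothesis $F\neq\F_2$ enters
our proofs.

\section{Presentation of $GW(R)$}
\label{sec:Presentation}

We write $\langle a_1,\dots,a_n\rangle$ for the space
$\langle a_1\rangle\perp\dots\perp\langle a_n\rangle$. We first check that the
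map in Theorem \ref{thm:main} exists and is onto.

\begin{proposition}
\label{prop:gens}
Let $R$ be any commutative local ring.
\begin{enumerate}
\item
\label{prop:gens:1}
For every $a\in R^*$ and every inner product space $U$, the space
$\langle a\rangle\perp U$ has an orthogonal basis.
\item
\label{prop:gens:2}
The assignment $\langle a\rangle\mapsto\langle a\rangle$ defines a surjective
ring homomorphism $\KMW(R)\to GW(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e$ be the generator of $\langle a\rangle$ with $\q(e)=a$.

For (\ref{prop:gens:1}) we use induction on the rank of $U$, the case $U=0$
being clear. If $U$ contains an anisotropic vector, split it off. Otherwise,
choose $x,y\in U$ with $\b(x,y)=a$. Then $e+x$ and $e-y$ are anisotropic and
orthogonal to each other, so that
$\langle a\rangle\perp U=R(e+x)\perp R(e-y)\perp U'$ with $U'$ of smaller rank
than $U$. The induction hypothesis applies to $R(e-y)\perp U'$.

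For (\ref{prop:gens:2}), relation (R1) holds in $GW(R)$ by rescaling, and (R3)
holds because a Witt move gives
$\langle a,1-a\rangle\cong\langle 1,a(1-a)\rangle$. The hyperbolic plane $H$
has a basis $x,y$ with $\q(x)=\q(y)=0$ and $\b(x,y)=a$. The orthogonal basis
$(e+x,\ e-y,\ e+x-y)$ shows that
$\langle a\rangle\perp H\cong\langle a,a,-a\rangle$. Hence
$\langle a\rangle+\langle -a\rangle\in GW(R)$ is the class of $H$ for every
unit $a$, which gives (R2). Surjectivity follows from (\ref{prop:gens:1}).
\end{proof}

A {\em Lagrangian} in an inner product space of rank $2n$ is a direct summand
$L$ of rank $n$ with $\b(L,L)=0$.

\begin{proposition}
\label{prop:Lagr}
Assume $F\neq\F_2$. If an inner product space $V$ of rank $2n$ has a Lagrangian
$L$, then $[u]=nh$ in $\KMW(R)$ for every orthogonal basis $u$ of $V$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $n\geq 1$. Among all
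orthogonal bases of $V$ with the same class as $u$, and all vectors
$v\in L\setminus\m V$, choose a basis and a vector for which the length $r$ of
$v$ is minimal. We may assume that this basis is $u$. Since $v\notin\m V$ and
$\sum\q(v_i)=\q(v)=0$, at least two components of $v$ are anisotropic, say
$v_1$ and $v_2$.

Suppose $r\geq 3$. Then $n\geq 2$, so there is $w\in L$ such that $v,w$ are
linearly independent in $V/\m V$. For a suitable $\lambda\in R$, the first
component of $w-\lambda v\in L\setminus\m V$ vanishes. By minimality, $r<2n$,
that is, $v$ has a zero component. Now Lemma \ref{lem:short} lowers the length
of $v$ without changing the class of the basis, a contradiction.

Hence $v=v_1+v_2$, with $\q(v_1)=c$ and $\q(v_2)=-c$ for a unit $c$. Let $U$ be
the span of $u_3,\dots,u_{2n}$. Then $L\subset v^{\perp}=Rv\oplus U$ and
$v\in L$, so $L=Rv\oplus(L\cap U)$. Thus $L\cap U$ has rank $n-1$ and is a
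direct summand of $V$, hence of $U$. It is therefore a Lagrangian in $U$. By
(R2) and the induction hypothesis,
$$[u]=\langle c\rangle+\langle -c\rangle+[(u_3,\dots,u_{2n})]=h+(n-1)h.
\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:gens}, only injectivity remains. Suppose that
$\xi=\sum\langle a_i\rangle-\sum\langle b_j\rangle\in\KMW(R)$ maps to zero.
Then the diagonal spaces with entries $a_i$ and $b_j$ become isometric after
adding some inner product space $U$. Replacing $U$ with
$\langle 1\rangle\perp U$, we may assume that $U$ is diagonal, by Proposition
\ref{prop:gens} (\ref{prop:gens:1}). Appending its entries to both lists does
not change $\xi$, so we may assume that there is an isometry
$\langle a_1,\dots,a_n\rangle\cong\langle b_1,\dots,b_n\rangle$. Its graph is a
Lagrangian in $\langle a_1,\dots,a_n,-b_1,\dots,-b_n\rangle$. Proposition
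\ref{prop:Lagr} and (R2) give
$$\sum_{i=1}^n\langle a_i\rangle+\sum_{i=1}^n\langle -b_i\rangle=nh
=\sum_{i=1}^n\langle b_i\rangle+\sum_{i=1}^n\langle -b_i\rangle
\quad\text{in }\KMW(R),$$
that is, $\xi=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:W}]
Let $N\subset\Z[R^*]$ be the subgroup generated by the three families of
relations. It is an ideal: the first two families are stable under
multiplication by $\langle c\rangle$, and $\langle c\rangle$ times
(\ref{eqn:Witt}) agrees, modulo the first family, with (\ref{eqn:Witt}) for the
pair $ca,cb$. The ideal $N$ contains $h$ and the relations (R1)--(R3), and its
generators vanish in $\KMW(R)/(h)$. Hence
$\Z[R^*]/N=\KMW(R)/(h)\cong W(R)$.
\end{proof}

\section{The Chain Lemma revisited}
\label{sec:Chain}

Nothing above depends on this section. Call two orthogonal bases {\em chain
equivalent} if one can pass from one to the other through orthogonal bases,
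changing at most two vectors at each step. A Witt move is such a step.

\begin{theorem}[{\cite[Theorem 1.2]{RS}}]
If $F\neq\F_2$, all orthogonal bases of an inner product space over $R$ are
chain equivalent.
\end{theorem}

\begin{proof}
Let $u$ and $w$ be orthogonal bases of a space of rank $n$. We use induction on
$n$ and may assume $n\geq 3$. Choose $u$ within its chain equivalence class so
that the length $r$ of $v=w_1$ is minimal. Let $v_1,\dots,v_r$ be the non-zero
components of $v$, and put $c_i=\q(v_i)$. Since $\sum c_i=\q(v)$ is a unit, we
may assume that $c_1$ is a unit.

Suppose $r\geq 2$. If $c_i+c_j$ were a unit for some $i<j\leq r$, then
$v_i+v_j$ would belong to an orthogonal basis of $Ru_i\perp Ru_j$, and $r$
could be lowered. So $c_i+c_j\equiv 0$ for all $i<j\leq r$. As $\q(v)$ is a
unit, we get $r\geq 3$, and it follows that $2\equiv 0$ and $c_i\equiv c_1$ for
all $i\leq r$. Lemma \ref{lem:short} now forces $r=n$. Then $v_1,\dots,v_n$ is
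a basis, and writing $w_2=\sum y_iv_i$ we find
$$0=\b(w_2,v)^2\equiv c_1^2\Big(\sum y_i\Big)^2\equiv c_1^2\sum y_i^2
\equiv c_1\q(w_2),$$
which is absurd. Hence $r=1$. After rescaling we have $u_1=w_1$, and the
induction hypothesis applies to $w_1^{\perp}$.
\end{proof}

\end{document}
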